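\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Breg}{\mathcal B_{\rm reg}}
\newcommand{\Bsup}{\mathcal B_{\rm sup}}

\begin{document}

\title[Brill-Noether components in speciality 2]{A short proof of the classification of rank-$2$ Brill-Noether components in speciality $2$ on a general $\nu$-gonal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
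\subjclass[2020]{14H60, 14H51, 14D20}
\keywords{gonal curves, stable bundles of rank two, Brill-Noether loci, elementary modifications}

\begin{abstract}
Choi, Flamini and Kim determined the irreducible components of the locus of stable rank-two bundles of degree $d$ with $h^1\geq 2$ on a general $\nu$-gonal curve of genus $g$, for $2g-2\leq d\leq 4g-4$, and described their general points. We give a short proof which treats all degrees at once. Each component is obtained by general elementary modifications of one split bundle, and a single lemma on such modifications gives stability, cohomology and minimal quotients. Two secondary assertions in the original statement fail in certain degrees, and we find exactly when they hold.
\end{abstract}

\maketitle

\section*{Introduction}

Classical Brill-Noether theory describes the varieties $W^r_n(C)$ of line bundles of degree $n$ with at least $r+1$ sections on a smooth complex projective curve $C$ of genus $g$. On a curve with general moduli they have the expected dimension (cf.\ \cite{ACGH}). On a \emph{general $\nu$-gonal curve}, that is, a general cover of $\Pp^1$ of degree $\nu<\lfloor\frac{g+3}{2}\rfloor$, the pencil of degree $\nu$ creates further components, which are now well understood (cf.\ \cite{AC,Lar}). This paper concerns the same phenomenon in rank two.

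Let $U^s_C(d)$ be the moduli space of stable bundles of rank $2$ and degree $d$ on $C$. The \emph{speciality} of a bundle $\Ff$ is $h^1(\Ff)$. We study the \emph{Brill-Noether locus}
\[
B:=\{[\Ff]\in U^s_C(d)\mid h^1(\Ff)\geq 2\}
\]
with its determinantal scheme structure. In \cite{CFK} it is written $B^{k_2}_d\cap U^s_C(d)$, where $k_2=d-2g+4$. Its expected dimension is $\rho:=8g-11-2d$. A component is called \emph{regular} when it is generically smooth of dimension $\rho$, and \emph{superabundant} when it is not regular.

Sundaram \cite{Sun} and Laumon \cite{Lau} treated speciality $1$. In speciality $2$ the basic result, which we quote only for comparison, is due to Teixidor i Bigas.

\begin{theorem}[\cite{Tei}, in Serre dual form]\label{thm:Tei}
Let $g\geq3$ and $2g-2\leq d\leq 4g-7$. On every curve of genus $g$, the locus $B$ has a component of dimension $\rho$. It has further components precisely when, for some $n$ with $2n<4g-4-d$, the variety $W^1_n(C)$ is non-empty of dimension at least $2g+2n-d-5$.
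\end{theorem}

For a general $\nu$-gonal curve, Choi, Flamini and Kim described the components in part of the range of degrees in \cite{CFK1,CFK2}, and in the whole range in \cite[Theorem 0.3]{CFK}. Their paper \cite{CFK3} goes on to speciality $3$. The proof in \cite{CFK}, the only one we know, divides the degrees into several intervals and constructs the bundles as extensions of line bundles. It studies degeneracy loci and secant varieties in the extension spaces, and families of sections of the resulting scrolls. It also relies on Theorem \ref{thm:Tei}, on \cite{CFK1,CFK2}, and on Brill-Noether theory over Hurwitz spaces.

Our purpose is to prove the classification without these tools. We state it by components; Remark \ref{rem:compare} compares this with the six cases of \cite{CFK}.

\begin{theorem}\label{thm:main}
Let $C$ be a general $\nu$-gonal curve of genus $g\geq 4$, with $3\leq\nu<\lfloor\frac{g+3}{2}\rfloor$, let $|A|$ be its unique $g^1_\nu$, and let $2g-2\leq d\leq 4g-4$.
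\begin{enumerate}
\item[(i)] If $d\geq 4g-6$, then $B$ is empty.

\item[(ii)] Let $d\leq 4g-7$. If
\begin{equation}\label{eq:range}
2g-5+2\nu\leq d\leq 4g-5-2\nu,
\end{equation}
then $B$ has exactly two irreducible components, $\Breg$ and $\Bsup$. Otherwise it has exactly one, $\Breg$.

\item[(iii)] The component $\Breg$ is regular. It is uniruled if and only if $d\neq 4g-7$. Its general bundle has $h^1(\Ff)=2$ and is an extension
\begin{equation}\label{eq:reg}
0\to\omega_C(-D)\to\Ff\to\omega_C(-p)\to0
\end{equation}
with $(p,D)\in C\times C^{(4g-5-d)}$ general. If $d\leq 3g-5$ and $N:=\omega_C(-D)$, then $(p,N)$ is general in $C\times\Pic^{d-2g+3}(C)$, and $N$ is special and non-effective. For every $d$, the effective line bundle $\omega_C(-p)$ has the least degree among the special quotient line bundles of $\Ff$.

\item[(iv)] In the range \eqref{eq:range}, the component $\Bsup$ is generically smooth and ruled, of dimension $6g-6-d-2\nu$. Thus it is regular for $d=2g-5+2\nu$ and superabundant for larger $d$. Its general bundle has $h^1(\Ff)=2$ and is an extension
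\begin{equation}\label{eq:sup}
0\to N\to\Ff\to\omega_C\otimes A^\vee\to0
\end{equation}
with $N\in\Pic^{d-2g+2+\nu}(C)$ general. The line bundle $\omega_C\otimes A^\vee$ has the least degree among all quotient line bundles of $\Ff$ if and only if $d\geq 3g-4-2\nu$.
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{S:proof} and consists of Propositions \ref{prop:empty}--\ref{prop:noother}.

\begin{remark}\label{rem:compare}
(a) Case (i) of \cite[Theorem 0.3]{CFK} is (i) above. Its cases (ii) and (vi) are the degrees $d\leq 4g-7$ above and below \eqref{eq:range}. Its cases (iii)--(v) make up \eqref{eq:range} for $2\nu\leq g-2$. Theorem \ref{thm:main} shows that there are two components also for $2\nu=g-1$, $3g-6\leq d\leq 3g-4$, and for $2\nu=g$, $d=3g-5$.

(b) Every property asserted in those six cases is contained in Theorem \ref{thm:main}, with two exceptions, both of which are false. First, $\Breg$ is said there to be uniruled for $d=4g-7$ as well. In that degree it maps generically finitely to an abelian variety. Second, cases (iv) and (v) there take over the description in (iii-2), which includes the minimality of $\omega_C\otimes A^\vee$. This fails for $d<3g-4-2\nu$, for instance when $(g,\nu,d)=(13,3,28)$.
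\end{remark}

The idea is to work with the Serre dual $\Ee=\omega_C\otimes\Ff^\vee$ and to build it from a fixed subsheaf of rank two. Outside a locus too small to be a component, $\Ee$ contains either $\Oc_C^{\oplus2}$ or $A\oplus H^\vee$, where $H$ is a fixed line bundle of large degree. The bundles of given degree containing a given rank-two bundle form an irreducible family. Lemma \ref{lem:mod} computes the cohomology of its general member and bounds the degrees of all its line subbundles. We apply this lemma once for each component.

Several ingredients are borrowed. The distinction according to the rank of the subsheaf spanned by the sections, and the parameter count in \S\,\ref{ss:noother}, go back to \cite{Tei}. Generically generated bundles are parametrized by torsion quotients in \cite{BGMN}. Elementary modifications are a familiar way to produce stable bundles and to control their subbundles (cf.\ \cite{LN,BL,Mer}). The projective bundle that rules $\Bsup$, and the use of the base-point-free pencil trick for its Petri map, come from \cite{CFK1,CFK}. After a twist by $A^\vee$, the locus $\Bsup$ is the locus of stable bundles with a section, whose irreducibility is known from \cite{Sun,Lau} and is reproved here. The standard results that we use without proof are stated in Section \ref{S:pre}.

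\section{Preliminaries}\label{S:pre}

The ground field is $\mathbb C$, and $g,\nu,d$ are as in Theorem \ref{thm:main}. In particular $2\nu\leq g+1$. A \emph{subbundle} is a subsheaf with locally free quotient. To say that a general bundle has a presentation with general data means that the data can be taken in any prescribed dense open set.

\subsection{Pencils on general $\nu$-gonal curves}

The Hurwitz scheme $\mathcal H$ of simply branched covers $f:C\to\Pp^1$ of degree $\nu$ and genus $g$ is smooth and irreducible of dimension $2g+2\nu-2$, and carries a universal family because $\nu\geq3$ (cf.\ \cite{Ful}). Its tangent space at $f$ is $H^0(f^*T_{\Pp^1}/T_C)$, and the Kodaira-Spencer map is the coboundary map to $H^1(T_C)$ (cf.\ \cite[\S\,3.4]{Ser}). Put $A=f^*\Oc_{\Pp^1}(1)$.

The next lemma is classical (cf.\ \cite{AC,Bal}). We include a proof, which is the Severi-Zariski dimension bound for curves on $\Pp^1\times\Pp^1$.

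\begin{lemma}\label{lem:pencils}
Let $(C,f)\in\mathcal H$ be general.
\begin{enumerate}
\item[(i)] For $1\leq m\leq g$, the base-point-free pencils of degree $m$ whose map to $\Pp^1$ does not factor through $f$ form a family of dimension at most $2m-g-2$. There are none if $2m<g+2$.
\item[(ii)] One has $h^0(A)=2$ and $h^0(A^{\otimes2})=3$, and $|A|$ is the only pencil of degree at most $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y$ be the reduced scheme, of finite type over $\mathcal H$, of triples $(C,f,h)$ where $h:C\to\Pp^1$ has degree $m$ and does not factor through $f$. A simply branched cover is not a composition of two maps of degree at least $2$, since such a composition has a fibre with at most $\nu-2$ points. So $(f,h):C\to\Pp^1\times\Pp^1$ is birational onto its image, and the image determines the triple.

Let $v$ be a tangent vector at a smooth point of $Y$, and lift it locally to the universal curve. The expression $\theta(v)=v(f)\,dh-v(h)\,df$ does not depend on the lift. It therefore lies in $H^0(\omega_C\otimes f^*T_{\Pp^1}\otimes h^*T_{\Pp^1})$, a space of dimension $g-1+2\nu+2m$.

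If $\dim Y$ were larger than this, $\theta$ would annihilate a nowhere zero vector field on some open subset of $Y$. Let $t$ be the parameter on an integral curve. Where $df\neq0$, use $(t,f)$ as coordinates on the corresponding family of curves. Then $\theta=0$ reads $\partial h/\partial t=0$. So the image of $(f,h)$, and hence the triple, is independent of $t$, which is absurd.

Thus the general fibre of $Y\to\mathcal H$ has dimension at most $2m-g+1$. Each pencil accounts for a $3$-dimensional family of maps $h$, and (i) follows.

(ii) As $2\nu<g+2$, part (i) shows that every non-constant map $C\to\Pp^1$ of degree at most $\nu$ is $f$ followed by an automorphism of $\Pp^1$. So the fibre of $\mathcal H\to\mathcal M_g$ through a general point has dimension at most $3$. By generic smoothness, the same bound holds for the kernel of the Kodaira-Spencer map, which is $H^0(f^*T_{\Pp^1})=H^0(A^{\otimes2})$. Hence $3\geq h^0(A^{\otimes2})\geq 2h^0(A)-1\geq3$.
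\end{proof}

From now on $C$ is as in Lemma \ref{lem:pencils}. In particular it is not hyperelliptic.

\subsection{Ruled surfaces and elementary modifications}

Let $\Gg$ be a rank-two bundle on $C$, and let $S$ be the ruled surface of pairs $(x,\ell)$, where $\ell$ is a line in the fibre of $\Gg$ at $x\in C$. A line subbundle $L\subset\Gg$ defines a section $\Gamma_L\subset S$ with normal bundle
\[
\N_L:=L^\vee\otimes(\Gg/L),\qquad \deg\N_L=\deg\Gg-2\deg L.
\]
The tangent space at $\Gg\to\Gg/L$ to the Quot scheme of $\Gg$ is $H^0(\N_L)$ (cf.\ \cite[\S\,4.4]{Ser}).

Given $(x,\ell)\in S$, choose a coordinate $z$ centred at $x$ and a local frame $s_1,s_2$ of $\Gg$ with $s_1(x)\in\ell$. The \emph{elementary modification} of $\Gg$ at $(x,\ell)$ is the bundle $\Gg'\supset\Gg$ which equals $\Gg$ away from $x$ and has the frame $z^{-1}s_1,s_2$ near $x$. Every inclusion of $\Gg$ in a bundle with cokernel of length one is of this form. The frames show that:
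\begin{enumerate}
\item[(a)] a homomorphism from $\Gg$ to a line bundle extends to $\Gg'$ if and only if it vanishes on $\ell$;
\item[(b)] the saturation in $\Gg'$ of a line subbundle $L\subset\Gg$ is $L(x)$ if $(x,\ell)\in\Gamma_L$, and is $L$ otherwise.
\end{enumerate}

By a \emph{modification} of $\Gg$ we mean any rank-two bundle $\Ee\supset\Gg$. A composition series of $\Ee/\Gg$ exhibits $\Ee$ as the end of a chain of $k=\deg\Ee-\deg\Gg$ elementary modifications. These chains are parametrized by an irreducible variety $X_k(\Gg)$. Indeed, $X_0(\Gg)$ is a point, and $X_{i+1}(\Gg)$ is the $\Pp^1$-bundle over $X_i(\Gg)\times C$ of lines in the universal $i$-th modification. So we may speak of the \emph{general modification} of $\Gg$ of a given degree. The chains supported at $k$ distinct points of $C$ form an open subset both of $X_k(\Gg)$ and of $S^k$. Thus the general modification is made at $k$ general points of $S$.

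\begin{lemma}\label{lem:mod}
Fix a line bundle $T$, and let $\Ee$ be the general modification of $\Gg$ of degree $\deg\Gg+k$.
\begin{enumerate}
\item[(i)] $h^0(\Ee\otimes T)=\max\{h^0(\Gg\otimes T),\,\chi(\Ee\otimes T)\}$.
\item[(ii)] For every line subbundle $L\subset\Gg$, its saturation $\overline L\subset\Ee$ satisfies
\[
\deg\overline L\leq\deg L+h^0(\N_L)\qquad\text{and}\qquad \deg\Ee-2\deg\overline L\geq g-1-h^1(\N_L).
\]
\end{enumerate}
\end{lemma}

Every line subbundle of $\Ee$ is such an $\overline L$: take for $L$ its intersection with $\Gg$.

\begin{proof}
(i) The space $H^1(\Gg\otimes T)$ is dual to $\Hom(\Gg,\omega_C\otimes T^\vee)$. By (a), an elementary modification at a general point lowers its dimension by one, unless it is already zero. It always raises $\chi$ by one. Repeating this $k$ times gives one chain for which the formula holds. The right-hand side is a lower bound for all chains, so semicontinuity gives (i).

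(ii) Fix $1\leq j\leq k$ and consider the line subbundles $L\subset\Gg$ with $h^0(\N_L)<j$. Their degrees are bounded above, as for all subbundles, and below by Riemann-Roch. So they form an open subset of a finite union of Quot schemes. This set has dimension less than $j$, because its tangent spaces do. The $j$-tuples of points lying on one of these sections $\Gamma_L$ therefore form a constructible subset of $S^j$ of dimension less than $2j=\dim S^j$. Hence no $j$ of our $k$ general points lie on such a section.

Now let $L$ be arbitrary, and let $j$ be the number of the $k$ points that lie on $\Gamma_L$. We have just shown that $j\leq h^0(\N_L)$, and (b) gives $\deg\overline L=\deg L+j$. This is the first inequality. Since $j\leq k$, we also get
\[
\deg\Ee-2\deg\overline L=\deg\N_L+k-2j\geq\deg\N_L-h^0(\N_L)=g-1-h^1(\N_L).\qedhere
\]
\end{proof}

\subsection{Brill-Noether loci and extensions}

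Put
\[
e:=4g-4-d,\qquad\Ee:=\omega_C\otimes\Ff^\vee,\qquad\text{so that}\quad 0\leq e\leq 2g-2,\quad \rho=2e-3.
\]
By Serre duality, we may and do label the points of $B$ by the stable bundles $\Ee$ of degree $e$ with $h^0(\Ee)\geq2$. Quotient line bundles $Q$ of $\Ff$ correspond to line subbundles $\omega_C\otimes Q^\vee$ of $\Ee$. The range \eqref{eq:range} becomes $2\nu<e\leq 2g+1-2\nu$.

Stability is an open condition in families. The determinantal structure of $B$ has two standard consequences (cf.\ \cite{GT}). Every component of $B$ has dimension at least $2e-3$. At a point with $h^0(\Ee)=2$, the tangent space $T_{\Ee}B$ has dimension $2e-3+\dim\ker\mu$, where
\[
\mu:H^0(\Ee)\otimes H^0(\Ff)\to H^0(\Ee\otimes\Ff)
\]
is the Petri map.

Let $V\subseteq H^0(\Ee)$ have dimension $2$, and let $\ev:V\otimes\Oc_C\to\Ee$ be the evaluation map. Either $\ev$ is injective as a map of sheaves, or its image is a line bundle $M$. In the second case $V$ is a base-point-free pencil in $H^0(M)$, and $\ker(\ev)\simeq M^\vee$. When $V=H^0(\Ee)$ we have $\ker\mu=H^0(\ker(\ev)\otimes\Ff)$, so Serre duality gives
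\begin{equation}\label{eq:tangent}
\dim T_\Ee B=\begin{cases}2e-3&\text{if $\ev$ is injective},\\ 2e-3+h^1(\Ee\otimes M)&\text{if $\ev$ has image $M$}.\end{cases}
\end{equation}

Next let $L$ be a line bundle of degree $n<e/2$. For all $L'\in\Pic^{e-n}(C)$, the space $\Ext^1(L',L)$ has dimension $e-2n+g-1$. So the non-split extensions $0\to L\to\Ee\to L'\to0$, up to scalars, are parametrized by the projectivization $P_L$ of a vector bundle on $\Pic^{e-n}(C)$, and
\begin{equation}\label{eq:ext}
\dim P_L=e-2n+2g-2.
\end{equation}
The same construction applies when $L$ moves in a family.

Finally, Nagata's theorem \cite{Nag} says that every rank-two bundle of degree $e$ has a line subbundle $L$ with $e-2\deg L\leq g$. We need it only for the ``only if'' in Theorem \ref{thm:main}(iv).

\section{Components in speciality 2: proof of Theorem \ref{thm:main}}\label{S:proof}

\subsection{The regular component}

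We first dispose of the degrees $d\geq 4g-6$.

\begin{proposition}\label{prop:empty}
If $e\leq2$, then $B$ is empty.
\end{proposition}

\begin{proof}
Let $\Ee$ have degree $e\leq 2$, and let $V\subseteq H^0(\Ee)$ have dimension $2$. If $\ev$ is an isomorphism, then $\Ee$ is trivial. Otherwise some non-zero section in $V$ vanishes at a point $x$, and $\Ee$ contains $\Oc_C(x)$, of degree $1\geq e/2$. In neither case is $\Ee$ stable.
\end{proof}

Assume from now on that $e\geq3$. Let $\mathcal R\subseteq B$ be the set where $h^0(\Ee)=2$ and $\ev$ is injective. It is open in $B$: the first condition is open, and in a family satisfying it the spaces $H^0(\Ee)$ form a vector bundle, so the second is open too. Define $\Breg$ to be the closure of $\mathcal R$ in $B$.

\begin{proposition}\label{prop:reg}
The locus $\Breg$ is an irreducible component of $B$. It contains every stable modification of $\Oc_C^{\oplus2}$ of degree $e$, and it has the properties listed in Theorem \ref{thm:main}(iii).
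\end{proposition}

\begin{proof}
Let $\Ee$ be the modification of $\Gg=\Oc_C^{\oplus2}$ at general points $(x_1,\ell_1),\dots,(x_e,\ell_e)$ of $S=C\times\Pp^1$. Since $\chi(\Ee)\leq0$, Lemma \ref{lem:mod}(i) gives $h^0(\Ee)=2$.

\smallskip\noindent\emph{Stability.} Let $L\subset\Gg$ be a line subbundle. Then $\Gg/L\simeq L^\vee$ is globally generated and $\N_L\simeq(L^\vee)^{\otimes2}$. If $L$ is trivial, Lemma \ref{lem:mod}(ii) gives
\begin{equation}\label{eq:const}
\deg\overline L\leq1<e/2.
\end{equation}
Otherwise $\N_L$ is effective of degree at least $2$. As $\omega_C$ is very ample, $h^1(\N_L)\leq g-2$, and the lemma gives $e-2\deg\overline L\geq1$. So $\Ee$ is stable and belongs to $\mathcal R$.

\smallskip\noindent\emph{The component.} The stable locus of $X_e(\Gg)$ is irreducible and maps to $B$. Its image contains $\mathcal R$, and its general point maps into $\mathcal R$. Hence $\Breg$ is irreducible and contains the whole image. It is a component because $\mathcal R$ is open. It is regular by \eqref{eq:tangent} and the lower bound $2e-3$ on its dimension.

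\smallskip\noindent\emph{Presentation.} The saturation of $\ell_1\otimes\Oc_C$ in $\Ee$ is $\Oc_C(x_1)$, and $\det\Ee=\Oc_C(x_1+\dots+x_e)$. With $p=x_1$ and $D=x_2+\dots+x_e$, which are general, we obtain
\[
0\to\Oc_C(p)\to\Ee\to\Oc_C(D)\to0.
\]
The Serre dual sequence is \eqref{eq:reg}. If $d\leq3g-5$, then $\deg D\geq g$. By Jacobi inversion $N=\omega_C(-D)$ is then general, independently of $p$. Its degree is at most $g-2$, so it is special and non-effective.

A special quotient line bundle $Q$ of $\Ff$ gives a subbundle $\omega_C\otimes Q^\vee\subset\Ee$ with a non-zero section. Since $H^0(\Ee)=H^0(\Gg)$, this is the saturation of a trivial subbundle of $\Gg$. So \eqref{eq:const} gives $\deg Q\geq2g-3=\deg\omega_C(-p)$.

\smallskip\noindent\emph{Uniruledness.} We have a dominant rational map $C^e\times(\Pp^1)^e\dashrightarrow\Breg$. If $e\geq4$, then $\dim\Breg=2e-3>e$, so the map does not contract the general fibre $(\Pp^1)^e$ over $C^e$ to a point. Hence $\Breg$ is uniruled. If $e=3$, the determinant maps the threefold $\Breg$ dominantly to the threefold $W^0_3(C)\subset\Pic^3(C)$, and so is generically finite. As $\Pic^3(C)$ contains no rational curves, $\Breg$ is not uniruled.
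\end{proof}

\subsection{The superabundant component}

Define $\Bsup$ to be the set of stable bundles $\Ee$ of degree $e$ with $\Hom(A,\Ee)\neq0$. It is a closed subset of $B$, disjoint from $\mathcal R$. By stability it is empty for $e\leq2\nu$.

\begin{proposition}\label{prop:sup}
Let $e>2\nu$. Then $\Bsup$ is irreducible and birational to $P_A$. It is a component of $B$ if and only if $e\leq2g+1-2\nu$, and in that case it has the properties listed in Theorem \ref{thm:main}(iv).
\end{proposition}

\begin{proof}
Fix a line bundle $H$ of degree $2g$ and put $\Gg=A\oplus H^\vee$. For any $\Ee\in\Bsup$, the bundle $\Ee\otimes H$ is stable of slope greater than $2g-1$, hence globally generated. So an inclusion $A\subset\Ee$ extends to an inclusion $\Gg\subset\Ee$. Thus $\Bsup$ is exactly the set of stable modifications of $\Gg$ of degree $e$, and it is irreducible if it is not empty. Let $\Ee$ be the general modification of $\Gg$ of degree $e$.

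\smallskip\noindent\emph{Stability and minimality.} Since $\N_A=A^\vee\otimes H^\vee$ has no sections, $A$ is a subbundle of $\Ee$ by Lemma \ref{lem:mod}(ii). Any other line subbundle $L\subset\Gg$ maps non-trivially to $H^\vee$. So $\deg L\leq-2g$ and $\deg\N_L\geq2g+\nu$. Then $h^1(\N_L)=0$, and the lemma gives
\[
e-2\deg\overline L\geq g-1.
\]
Since also $e>2\deg A$, the bundle $\Ee$ is stable. It is therefore a general point of $\Bsup$.

If $e-2\nu\leq g$, the same inequality gives $2\deg\overline L\leq2\nu+1$, so $A$ has maximal degree among the line subbundles of $\Ee$. If $e-2\nu>g$, it does not, by Nagata's theorem. Equivalently, $\omega_C\otimes A^\vee$ is a quotient of $\Ff$ of least degree if and only if $d\geq3g-4-2\nu$.

\smallskip\noindent\emph{Cohomology.} For $i=-1,0,1$ we have $h^0(\Gg\otimes A^{\otimes i})=i+2$ by Lemma \ref{lem:pencils}(ii), while $\chi(\Ee\otimes A^{\otimes i})=e+2i\nu+2-2g$. So Lemma \ref{lem:mod}(i) gives
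\begin{equation}\label{eq:three}
h^0(\Ee\otimes A^\vee)=1,\qquad h^0(\Ee)=2,\qquad h^1(\Ee\otimes A)=\max\{2g+1-2\nu-e,\,0\}.
\end{equation}

\smallskip\noindent\emph{Birational type.} As $A$ is a subbundle of the general $\Ee\in\Bsup$, the rational map $P_A\dashrightarrow\Bsup$ is defined and dominant. By \eqref{eq:three}, the inclusion $A\subset\Ee$ is unique up to a scalar. So $\Ee$ determines both $\Ee/A$ and the extension class up to a scalar, and the map is birational. Hence $\Bsup$ is ruled and, by \eqref{eq:ext},
\begin{equation}\label{eq:dimsup}
\dim\Bsup=6g-6-d-2\nu=(2e-3)+(2g+1-2\nu-e).
\end{equation}
Moreover $\Ee/A$ is general in $\Pic^{e-\nu}(C)$. The Serre dual of $0\to A\to\Ee\to\Ee/A\to0$ is thus \eqref{eq:sup}, with $N$ general.

\smallskip\noindent\emph{The component.} If $e>2g+1-2\nu$, then $\dim\Bsup<2e-3$, so $\Bsup$ is not a component. If $e\leq 2g+1-2\nu$, we apply \eqref{eq:tangent} with $M=A$. Comparing \eqref{eq:three} with \eqref{eq:dimsup} gives $\dim T_\Ee B=\dim\Bsup$. So $B$ is smooth at $\Ee$, and $\Bsup$ is a component.
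\end{proof}

\subsection{Absence of other components}\label{ss:noother}

\begin{proposition}\label{prop:noother}
As a set, $B=\Breg\cup\Bsup$.
\end{proposition}

\begin{proof}
Let $\Ee$ lie in the open set $B\setminus(\Breg\cup\Bsup)$, and choose $V\subseteq H^0(\Ee)$ of dimension $2$. By Proposition \ref{prop:reg}, $\ev$ is not injective. So $V$ is a base-point-free pencil in a line bundle $M\subset\Ee$ of degree $m<e/2\leq g-1$. The map of this pencil does not factor through $f$, for otherwise $M$ would be a positive power of $A$ and $\Ee$ would contain $A$. By Lemma \ref{lem:pencils}(i), $M$ depends on at most $2m-g-2$ parameters, and $e>2m\geq g+2$.

The saturation of $M$ in $\Ee$ is $M(Z)$, with $Z$ effective of some degree $b$, where $m+b<e/2$. So $\Ee$ comes from a point of $P_{M(Z)}$. By \eqref{eq:ext}, for each of the finitely many pairs $(m,b)$ these bundles depend on at most
\[
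(2m-g-2)+b+(e-2m-2b+2g-2)=e+g-4-b<2e-3
\]
parameters. But every non-empty open subset of $B$ has dimension at least $2e-3$. Hence $B\setminus(\Breg\cup\Bsup)$ is empty.
\end{proof}

Since $\Bsup$ is disjoint from $\mathcal R$, it differs from $\Breg$. It is a component exactly when $2\nu<e\leq2g+1-2\nu$, which is the range \eqref{eq:range}. Proposition \ref{prop:noother} therefore gives part (ii) of Theorem \ref{thm:main}. Parts (i), (iii) and (iv) are Propositions \ref{prop:empty}, \ref{prop:reg} and \ref{prop:sup}. \qed

\end{document}
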